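\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cL{\mathcal{L}}
\def\fA{\mathfrak{A}}
\def\epsilon{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Spectral truncations converge after a compact perturbation]{Spectral truncations of every closed manifold converge after a compact perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every Dirac-type operator on a closed Riemannian manifold has an isospectral perturbation, arbitrarily small in a Schatten norm, whose spectral truncations converge in quantum Gromov--Hausdorff distance. The cutoff is sharp, all continuous functions are compressed, and the metric is Connes' distance. The limit determines the Riemannian manifold. Berger spheres show that a perturbation is needed in general and that it cannot always be taken smoothing.
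\end{abstract}

\maketitle

\section{Introduction}

An experiment probes a Dirac operator only up to a finite energy. Connes and van Suijlekom \cite{CS21} model this by compressing a spectral triple with a spectral projection; see also \cite{ALM14}. The basic question is whether the state spaces of these compressions converge, in Gromov--Hausdorff distance, to that of the original geometry. Van Suijlekom \cite{vS21} proved this for the circle. Here we consider arbitrary closed manifolds.

Throughout, $M$ is a closed connected Riemannian manifold of dimension $d\geq2$, $S$ is a Hermitian vector bundle on $M$, and $H=L^2(S)$. The operator $D$ is of \emph{Dirac type}: it is a self-adjoint first-order differential operator whose principal symbol satisfies $\sigma(x,\xi)^2=|\xi|^2$. It may come with a \emph{grading}, that is, a self-adjoint bundle involution $\gamma$ anticommuting with $D$. Examples are the Dirac operator of a spin manifold and the Hodge--de Rham operator of any manifold.

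\begin{defn}
Let $D'=D+B$ with $B$ bounded and self-adjoint, and put $P'_\Lambda=1_{[-\Lambda,\Lambda]}(D')$. The \emph{spectral truncation} of $D'$ at $\Lambda$ is the operator system spectral triple $(E_\Lambda,P'_\Lambda H,D')$, where $E_\Lambda=P'_\Lambda C(M)P'_\Lambda$.
\end{defn}

Write $\|x\|_1=\|[D',x]\|$ when $x\in E_\Lambda$ or $x$ is a Lipschitz function. Connes' formula
\[
\sup\{|\phi(x)-\psi(x)|: x=x^*,\ \|x\|_1\leq1\}
\]
defines distances $d_\Lambda$ and $d_{D'}$ between states $\phi,\psi$ in $\cS(E_\Lambda)$ and $\cS(C(M))$, respectively. For $B=0$ the latter is the Monge--Kantorovich distance $d_D$ \cite{C89}. We denote the Schatten classes by $\cL^q$.

\begin{thm}\label{thm:main}
There is $q<\infty$ with the following property. For every $\epsilon>0$ there is a unitary $U$ on $H$, preserving the domain of $D$, such that $D'=UDU^*$ satisfies:
\begin{enumerate}
\item $\|D'-D\|_{\cL^q}\leq\epsilon$, and $D'=D$ on all eigensections of $D$ with eigenvalue of modulus at most $1/\epsilon$. If $D$ is graded, $U$ commutes with $\gamma$.
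\item The distance $d_\Lambda$ is finite for all large $\Lambda$, and
\[
(\cS(E_\Lambda),d_\Lambda)\longrightarrow(\cS(C(M)),d_{D'})\qquad(\Lambda\to\infty)
\]
in Gromov--Hausdorff distance. The convergence also holds in Rieffel's quantum Gromov--Hausdorff distance.
\item $d_{D'}\leq d_D\leq(1+\epsilon\diam M)\,d_{D'}$, and the length metric induced by $d_{D'}$ on the pure states is exactly the geodesic distance.
\end{enumerate}
\end{thm}

The operator $D'$ has the same spectrum as $D$, hence the same spectral action, and the same K-homology class. Letting $\epsilon$ tend to $0$ slowly with $\Lambda$, we also obtain operators $B_\Lambda\to0$ in $\cL^q$ such that the truncations of $D+B_\Lambda$ at $\Lambda$ converge to $(\cS(C(M)),d_D)$ itself.

The perturbation cannot be dropped, and in general it cannot be smoothing.

\begin{thm}\label{thm:berger}
Let $D$ be the spin Dirac operator of the Berger sphere obtained from the round $S^3$ by shrinking the Hopf fibres by a factor $0<\tau<1$. For every self-adjoint smoothing operator $B$, including $B=0$, the truncations of $D+B$ satisfy
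$\limsup_{\Lambda\to\infty}\diam(\cS(E_\Lambda),d_\Lambda)=\infty$.
\end{thm}

Earlier convergence theorems rely on a group or quantum group. They cover the circle \cite{vS21}, tori \cite{LvS24}, noncommutative tori \cite{BGS26}, and Peter--Weyl and Fourier truncations \cite{GvS,Rie23}. In the opposite direction, F\"urst, Hekkelman and Leimbach \cite{FHL26} showed that products of Laplace eigenfunctions are linearly independent for a generic metric. They deduced that the truncations of $\sqrt\Delta$ then have infinite diameter. Theorem \ref{thm:main} needs no symmetry and no assumption on the metric. It gives no rate of convergence, and we do not determine for which metrics $B=0$ suffices.

The difficulty is that $E_\Lambda$ depends on \emph{exact} linear relations between products of eigensections. A huge function of very high frequency may have a compression of norm one that almost commutes with $D$. We overcome this in three steps:
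\begin{itemize}
\item we replace the eigensections by piecewise Taylor polynomials, so that their products span a space of small local dimension;
\item we add tiny \emph{probes} to some of them, so that the commutator with $D$ bounds a function on all of this space;
\item with this a priori bound we apply semiclassical analysis, using at the extreme frequency $2\Lambda$ that massless Dirac particles do not backscatter.
\end{itemize}
The first step is an exact counterpart of the observation of Lu, Sogge and Steinerberger \cite{LSS19} that products of eigenfunctions have approximately low rank. In the last step we recover a function from its compression by a Berezin-type symbol, as in \cite{vS21,LvS24}.

\section{Gromov--Hausdorff convergence from compactness}

In this section $D'=D+B$ with $B$ compact and self-adjoint, and $R_\Lambda(u)=P'_\Lambda uP'_\Lambda$. The map $R_\Lambda$ is unital and positive, and $\|R_\Lambda(u)\|_1\leq\|u\|_1$.

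\begin{lma}\label{lma:lip}
If $\|B\|\leq\epsilon$, then statement (3) of Theorem \ref{thm:main} holds.
\end{lma}
\begin{proof}
For a real Lipschitz function $u$, the multiplication operator $[D,u]=-i\sigma(du)$ has norm and essential norm $\Lip(u)$. Since $[B,u]$ is compact,
\[
\Lip(u)\leq\|u\|_1\leq\Lip(u)+\epsilon(\max u-\min u).
\]
This compares $d_{D'}$ with $d_D$. For $r=\dist(x,y)$, the function $u=\min(\dist(x,\cdot),r)$ gives $r/(1+\epsilon r)\leq d_{D'}(x,y)\leq r$. Hence curves have the same length in both metrics.
\end{proof}

We do not construct an approximate order isomorphism as in \cite{vS21}. The following criterion replaces it, and it does not require a sharp Lipschitz constant.

\begin{prop}\label{prop:criterion}
Suppose there are $C<\infty$ and $\delta_\Lambda\to0$ such that, for large $\Lambda$, every self-adjoint $T\in E_\Lambda$ with $\|T\|+\|T\|_1\leq1$ admits a real function $u$ with
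\[
\|u\|_\infty+\Lip(u)\leq C,\qquad\|T-R_\Lambda(u)\|\leq\delta_\Lambda .
\]
Then statement (2) of Theorem \ref{thm:main} holds.
\end{prop}
\begin{proof}
Let $\Lambda_n\to\infty$, and let $T_n\in E_{\Lambda_n}$ be self-adjoint with $\|T_n\|+\|T_n\|_1$ bounded. By Arzel\`a--Ascoli, there is a real Lipschitz function $u$ with $\|T_n-R_{\Lambda_n}(u)\|\to0$ along a subsequence. Compressing by a fixed $P'_\lambda$ and then letting $\lambda\to\infty$ shows that $\|u\|_1\leq\limsup\|T_n\|_1$.

If $\|T_n\|=\dist(T_n,\R1)=1$ and $\|T_n\|_1\to0$, then $u$ is constant, which is absurd. So $\dist(T,\R1)\leq C'\|T\|_1$ for all large $\Lambda$ and all self-adjoint $T\in E_\Lambda$. In particular $d_\Lambda$ is finite. A second argument by contradiction now gives, for any $\delta>0$ and all large $\Lambda$:
\begin{equation}\label{eq:lift}
T=T^*,\ \|T\|_1\leq1\quad\Longrightarrow\quad\|T-R_\Lambda(u)\|\leq\delta\ \text{ for some real $u$ with }\|u\|_1\leq1.
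\end{equation}
Therefore $R_\Lambda^*:\cS(E_\Lambda)\to\cS(C(M))$ changes distances by at most $2\delta$. Its images increase with $\Lambda$. Their union is convex and contains the vector states of a dense subspace of $H$, so it is weak-$*$ dense. By compactness the image is $\delta$-dense for large $\Lambda$. This proves Gromov--Hausdorff convergence.

By \eqref{eq:lift}, the seminorm $\max\{\|u\|_1,\|T\|_1,\delta^{-1}\|T-R_\Lambda(u)\|\}$ on the direct sum induces the given seminorms on both summands. It places each $\phi\in\cS(E_\Lambda)$ within $\delta$ of $R_\Lambda^*\phi$. So the quantum distance of \cite{Rie04} is at most $2\delta$.
\end{proof}

\section{Estimates for the unperturbed operator}

\subsection{Notation and standard facts}
Let $P_\Lambda=1_{[-\Lambda,\Lambda]}(D)$ and $H_\Lambda=P_\Lambda H$. We write $\langle\cdot,\cdot\rangle$ for the $L^2$ inner product and $(\cdot,\cdot)$ for the pointwise one, both antilinear in the first variable. A distribution $f$ acts as the form $\langle\psi,f\psi'\rangle=f((\psi,\psi'))$ on smooth sections. Fix a unitary connection on $S$, commuting with $\gamma$ in the graded case. Put
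\[
\Pi=\tfrac12(1-\gamma)\ \text{ in the graded case},\qquad\Pi=1_{(-\infty,0)}(D)\ \text{ otherwise}.
\]
In both cases $\Pi$ commutes with $|D|$. Fix an even $\varphi\in C_c^\infty(-2.7,2.7)$ equal to $1$ on $[-2.65,2.65]$, and let $\Phi_\mu=\varphi(\sqrt\Delta/\mu)$ act on functions.

We use the semiclassical calculus \cite{DS99,Zwo12} in the following form.
\begin{itemize}
\item[(A)] For $\theta\in C_c^\infty(\R)$, the operator $\theta(hD)$ is a compactly microlocalized $h$-pseudodifferential operator with principal symbol $\theta(\sigma(x,\xi))$. Its kernel is $O(h^\infty)$ away from the diagonal. In a chart it is $h^{-d}k_h(x,(x-y)/h)$, where $k_h(x,\cdot)$ is the inverse Fourier transform of the principal symbol up to $O(h)$ in the Schwartz class, smoothly in $x$. For $\theta$ supported in a fixed interval, each of these bounds involves finitely many derivatives of $\theta$. The same holds for $\theta(h\sqrt\Delta)$, on functions or one-forms, if $\theta$ is even.
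\item[(B)] Frequencies add under products. If $a+b<2.65$, and $\psi\in H_{a\mu}$ and $\psi'\in H_{b\mu}$ are unit vectors, then $\|(1-\Phi_\mu)(\psi,\psi')\|_{C^1}=O(\mu^{-\infty})$.
\item[(C)] For $\psi\in H_{2\mu}$ and $\mu\geq1$ we have $\|\nabla^k\psi\|\leq C_k\mu^k\|\psi\|$ and $\|\psi\|_{C^k}\leq C_k\mu^{k+d/2}\|\psi\|$.
\end{itemize}
We also use Ivrii's sharp Weyl law \cite{Ivr82}.
\begin{itemize}
\item[(D)] The number of eigenvalues of $D$ in $(0,\lambda]$ is $c\lambda^d+O(\lambda^{d-1})$ with $c>0$, and likewise for $-D$. Hence the same is true of $|D|$ on $(1-\Pi)H$.
\end{itemize}

\subsection{Three lemmas}
The first lemma is a standard averaging argument. For $I\subset\R$ write $P(I)=1_I(D)P_\Lambda$.

\begin{lma}\label{lma:energy}
Let $Z$ be an operator on $H_\Lambda$ and let $\omega>0$. If $\dist(I,I')\geq\omega$, then $\|P(I)ZP(I')\|\leq C\omega^{-1}\|[D,Z]\|$. Moreover,
\[
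\|Z\|\leq C\omega^{-1}\|[D,Z]\|+3\sup_I\|P(I)ZP(I)\|,
\]
where $I$ runs over the intervals of length $2\omega$.
\end{lma}
\begin{proof}
Choose a Schwartz function $k\geq0$ with integral $1$ and with $\hat k$ supported in $(-1,1)$. The average $Z'=\int k(t)e^{itD/\omega}Ze^{-itD/\omega}dt$ satisfies $\|Z-Z'\|\leq C\omega^{-1}\|[D,Z]\|$. It has no matrix entries between eigenvalues at distance at least $\omega$. In particular it is block tridiagonal for a partition of $\R$ into intervals of length $\omega$, and its blocks are no larger in norm than those of $Z$.
\end{proof}

\begin{lma}\label{lma:gradient}
Let $\theta$ be smooth and even, positive for $1.35<|s|<1.4$ and zero elsewhere. For every $f\in C^1(M)^*$,
\[
\|\nabla\Phi_\mu f\|_\infty\leq C\,\|[D,\theta(D/\mu)f\theta(D/\mu)]\|+O(\mu^{-\infty})\|f\|_{(C^1)^*}.
\]
\end{lma}
\begin{proof}
Let $h=1/\mu$. For a distributional section $F$ of $\operatorname{End}S$, take the diagonal of a kernel:
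\[
\mathcal KF(x)=h^d\big(\theta^2(hD)\,F\,\theta^2(hD)\big)(x,x).
\]
The rows of the kernel of $\theta(hD)$ have $L^2$ norm $O(h^{-d/2})$. Hence $\|\mathcal KF\|_\infty\leq C\|\theta(hD)F\theta(hD)\|$.

Multiplying the two kernels in (A) shows that $\mathcal K$ is an $h$-pseudodifferential operator with the scalar principal symbol
\[
(2\pi)^{-d}\int\theta^2(|\xi+\zeta|)\,\theta^2(|\xi|)\,d\xi .
\]
Since $d\geq2$, this is positive for $|\zeta|<2.8$.

Now take $F=[D,f]=-i\sigma(df)$, from which $df$ is recovered by a bundle map. The form $d\Phi_\mu f=\varphi(h\sqrt\Delta)df$ is obtained from $F$ by an operator microlocalized in $|\zeta|\leq2.7$. By the elliptic parametrix this operator equals $Q\mathcal K+O(h^\infty)$. Here $Q$ is compactly microlocalized, and thus bounded on $L^\infty$ uniformly in $h$.
\end{proof}

Frequencies close to $2\Lambda$ cannot be recovered in this way from the compression to $H_\Lambda$. The next lemma shows that they hardly couple eigenvalues of equal sign. Put
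\[
P^\pm_\Lambda=1_{[0,\Lambda]}(\pm D),\qquad\Pi_\Lambda=\Pi\,1_{(0.9\Lambda,\Lambda]}(|D|).
\]

\begin{lma}\label{lma:edge}
There is $0<\beta\leq1/8$ with the following property. If $\Lambda$ is large and the smooth function $F$ lies in the spectral subspace $\sqrt\Delta\geq\Lambda/2$, then
\[
\|P_\Lambda^\pm FP_\Lambda^\pm\|\leq C\Lambda^{-\beta}\|F\|_\infty+C\Lambda^{-3/2}\|[D^2,\Pi_\Lambda F\Pi_\Lambda]\|.
\]
\end{lma}
\begin{proof}
We treat the sign $+$; the other sign is the same. For small $\delta>0$ choose smooth functions with values in $[0,1]$ and $k$-th derivatives $O(\delta^{-2k})$, as follows:
\begin{itemize}
\item $\theta$ is even, supported in $0.9<|s|<1$, and equals $1$ on $[0.95,1-\delta^2/20]$;
\item $\tilde\theta$ is supported in $(-0.1,1+\delta^2)$ and equals $1$ on $[0,1]$;
\item $a$ is even, supported in $|s|\leq2-\delta^2$, and equals $1$ for $|s|\leq2-2\delta^2$;
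\item $b$ is even, supported in $|s|<1/2$, and equals $1$ for $|s|\leq0.4$.
\end{itemize}

We first work on $\R^d$, with a constant coefficient operator $D_0=\sigma(-i\nabla)$. Let $e_\pm(\xi)=\frac12(1\pm\sigma(\xi)/|\xi|)$. Let $\pi(\xi)$ be the symbol of $\Pi$, which is $\frac12(1-\gamma)$ or $e_-(\xi)$. Let $A_0$ be the Fourier multiplier $\theta(|\xi|)\pi(\xi)$. We claim that there is $N\geq1$ such that for all $F\in L^\infty(\R^d)$,
\begin{equation}\label{eq:flat}
\|\tilde\theta(D_0)F\tilde\theta(D_0)\|\leq C\delta\|F\|_\infty+C\delta^{-N}\big(\|[D_0^2,A_0FA_0]\|+\|b(|\nabla|)F\|_\infty\big).
\end{equation}

\emph{Step 1: frequencies below the edge.} Put $Z=[D_0^2,A_0FA_0]$. The trace of the kernel of $A_0[D_0^2,Z]A_0$ on the diagonal is bounded by $C\|Z\|$. It equals $m(-i\nabla)F$, where
\[
m(\zeta)=(2\pi)^{-d}\int\theta^2(|\xi+\zeta|)\theta^2(|\xi|)\big(|\xi+\zeta|^2-|\xi|^2\big)^2\tr\big(\pi(\xi+\zeta)\pi(\xi)\big)\,d\xi .
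\]
The integrand is nonnegative. Suppose $0.4\leq|\zeta|\leq2-\delta^2$. Choose $\xi_0$ with $|\xi_0|=1-\delta^2/8$ and $|\xi_0+\zeta|=1-\delta^2/4$.

On the ball of radius $\delta^2/32$ about $\xi_0$, both cutoffs equal $1$ and the two lengths differ by at least $\delta^2/16$. On this ball the angle $\alpha$ between $\xi$ and $\xi+\zeta$ satisfies
\[
2|\xi||\xi+\zeta|(1+\cos\alpha)=(|\xi|+|\xi+\zeta|)^2-|\zeta|^2\geq c\delta^2 .
\]
The trace is a positive constant or a positive multiple of $1+\cos\alpha$. Hence $m(\zeta)\geq c\delta^{2d+6}$.

It follows that the inverse Fourier transform of $(a-b)/m$ has $L^1$ norm $O(\delta^{-N})$ for some $N$. So $F_1=a(|\nabla|)F$ satisfies
\[
\|F_1\|_\infty\leq C\delta^{-N}\big(\|Z\|+\|b(|\nabla|)F\|_\infty\big).
\]

\emph{Step 2: the edge.} The function $F_2=F-F_1$ has spectrum in $|\zeta|\geq2-2\delta^2$. Let $u,u'$ be in the range of $\tilde\theta(D_0)$. Decompose them into orthogonal pieces $u_\nu,u'_\nu$ by cutting frequency space into cubes of side $\delta$.

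If $\langle u_\nu,F_2u'_{\nu'}\rangle\neq0$, the two closed cubes contain points $\xi,\xi'$ with $|\xi|,|\xi'|\leq1+\delta^2$ and $|\xi-\xi'|\geq2-2\delta^2$. The parallelogram law gives $|\xi+\xi'|\leq4\delta$. So each cube interacts with boundedly many others.

On interacting cubes, which lie near the unit sphere, $\hat u$ and $\hat u'$ take values in the range of $e_+$. Since $e_+(-\xi)=e_-(\xi)$, we get
\[
\|e_-(\xi)u_\nu\|\leq C\delta\|u_\nu\|,\qquad\|e_+(\xi)u'_{\nu'}\|\leq C\delta\|u'_{\nu'}\|.
\]
The constant projections $e_\pm(\xi)$ commute with $F_2$. Therefore $|\langle u_\nu,F_2u'_{\nu'}\rangle|\leq C\delta\|F_2\|_\infty\|u_\nu\|\|u'_{\nu'}\|$. Summing by Cauchy--Schwarz, and using $\|F_2\|_\infty\leq\|F\|_\infty+\|F_1\|_\infty$, proves \eqref{eq:flat}.

\emph{Step 3: transfer to $M$.} Let $h=1/\Lambda$ and $A=\theta(hD)\Pi$. Choose a partition of unity $\{\chi_k\}$ subordinate to balls of radius $h^{1/2}$ with bounded overlap, with gradients $O(h^{-1/2})$.

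The operators $\tilde\theta(hD)$, $A$, $h^2D^2A$ and $b(h\sqrt\Delta)$ have kernels as in (A). After increasing $N$, the finitely many bounds we need are $O(\delta^{-N})$. By Schur's test, two statements hold up to errors $O(\delta^{-N}h^{1/2})$ in the operator norms of $L^2$ and $L^\infty$:
\begin{itemize}
\item these operators commute with $\chi_k$;
\item on sections supported in the $k$-th ball, they agree in rescaled normal coordinates with their flat counterparts.
\end{itemize}
Also, $\tilde\theta(hD)\chi_k$ maps into sections supported in the doubled ball, up to an error $O(\delta^{-N}h^d)$. By bounded overlap,
\[
\|\tilde\theta(hD)F\tilde\theta(hD)\|\leq C\max_k\|\tilde\theta(hD)\chi_kF\tilde\theta(hD)\|+C\delta^{-N}h^{1/2}\|F\|_\infty.
\]
Apply \eqref{eq:flat} to each $\chi_kF$, commute $\chi_k$ out of the last two terms, and use $b(h\sqrt\Delta)F=0$. This gives
\[
\|\tilde\theta(hD)F\tilde\theta(hD)\|\leq C(\delta+\delta^{-2N}h^{1/2})\|F\|_\infty+C\delta^{-N}\|[h^2D^2,AFA]\|.
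\]
Finally, $P_\Lambda^+=P_\Lambda^+\tilde\theta(hD)$ and $A=A\Pi_\Lambda$, and $A$ commutes with $D^2$. Take $\delta=h^\beta$ with $\beta=1/(8N)$.
\end{proof}

\section{The perturbed operator}

Put $\kappa=\beta/(4d+8)$ and fix an integer $p\geq(2d+12)/\kappa$. The construction runs over dyadic \emph{generations} $j\geq j_0$, where $j_0$ is large. In generation $j$ we write
\[
\mu=2^j,\qquad\varrho=\mu^\kappa,\qquad\ell=(\mu\varrho)^{-1},\qquad Q_j=1_{(\mu,2\mu]}(|D|).
\]
Constants in this section do not depend on $j$ or $j_0$.

\subsection{Piecewise Taylor polynomials}
Choose a maximal $\ell$-separated set of \emph{centres} $x_c\in M$. Choose a partition of unity $\chi_c$ supported in the balls $B_c=B(x_c,2\ell)$, with $|\nabla^k\chi_c|\leq C_k\ell^{-k}$. Define
\[
\cT_j\psi=\sum_c\chi_c\cdot(\text{Taylor polynomial of $\psi$ of order $p$ at $x_c$}),
\]
using normal coordinates and radial parallel transport. On $B_c$, the section $\cT_j\psi$ depends only on the $p$-jets of $\psi$ at the centres within $4\ell$ of $x_c$. By (C) and Taylor's theorem, unit vectors $\psi\in Q_jH$ satisfy
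\begin{equation}\label{eq:taylor}
\|\cT_j\psi-\psi\|_{C^1}\leq C\varrho^{-p}\mu^{1+d/2}\leq C\mu^{-d-10},\qquad\|\cT_j\psi\|_{C^k}\leq C_k\ell^{-k}\mu^{d/2}.
\end{equation}
We set
\[
J_0=P_{2^{j_0}}+\sum_{j\geq j_0}\cT_jQ_j,\qquad J=J_0+\sum_{j\geq j_0}G_j,
\]
where the operators $G_j=G_jQ_j$, with smooth range, are defined next by induction on $j$.

\subsection{Probes}
At stage $j$ the operator $J$ is already defined on $H_{2^j}$, and hence on the much smaller space $H_j$. Let $V_j$ be the real span of the real and imaginary parts of the functions $(\psi,\psi')$, where
\[
\psi,\psi'\in JH_j+\sum_{j_0\leq i\leq j+1}\cT_iQ_iH .
\]
Restricted to one ball $B_c$, each space $\cT_iQ_iH$ has bounded dimension, and $\dim H_j\leq Cj^d$. Therefore
\[
\dim\chi_cV_j\leq Cj^{2d}\leq\varrho^{1/2}.
\]
Give $\chi_cV_j$ the norm $\|v\|_*=\|v\|_\infty+\ell\|\nabla v\|_\infty$. Choose an Auerbach basis of it, scaled to have norm $1/4$. The coefficients of $v$ in this basis are then at most $4\|v\|_*$. We list all these basis functions, for all $c$, as $v_a$, and write $x_a,B_a$ for the corresponding centre and ball.

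Let $s_a^0$ be a radially parallel unit section near $x_a$, with $\gamma s_a^0=s_a^0$ in the graded case. Put $s_a=\cT_js_a^0$. On $B_a$ we have $|s_a|^2\geq1/2$ and $|s_a|+|\nabla s_a|\leq C$. The \emph{probe} associated with $a$ is
\[
z_a=(1-e^{i\alpha_a})s_a,\qquad\alpha_a=\arcsin(v_a/|s_a|^2).
\]
It is smooth and supported in $B_a$, and $|z_a|+\ell|\nabla z_a|\leq C$. Its shape is chosen so that
\begin{equation}\label{eq:probe}
v_a=-\operatorname{Im}(s_a,z_a),\qquad|z_a|^2=2\operatorname{Re}(s_a,z_a).
\end{equation}
The first identity will let us measure $\int fv_a$. The second expresses the new function $|z_a|^2$ through the same measurement.

By greedy colouring, divide the indices $a$ into at most $C\varrho^{2d+1/2}$ \emph{classes} $t$, so that within one class the centres are pairwise at distance at least $\varrho/\mu$. Each class has at most $C(\mu/\varrho)^d$ members.

Choose intervals $W_t\subset(1.45\mu,1.5\mu)$ of length $\mu\varrho^{-2d-1}$, separated from each other by at least this length. There is room for them when $j_0$ is large, and their length exceeds $\mu^{1/2}$. By (D), each $W_t$ contains at least $c\mu^d\varrho^{-2d-1}$ eigenvalues of $|D|$ on $(1-\Pi)H$.

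Fix an orthonormal eigenbasis of $|D|$ on $(1-\Pi)H$. To each $a$ in class $t$ assign a basis vector $\psi_a$ with eigenvalue in $W_t$, using no vector more than $C\varrho^{d+1}$ times. Finally put
\[
G_j=\eta\,\ell^{-d/2}\sum_a|z_a\rangle\langle\psi_a|,\qquad\eta=\mu^{-1}\varrho^{-d-3}.
\]
Note that $G_j\Pi=0$. The supports of the probes overlap at most $C\varrho^{1/2}$ times, so
\begin{equation}\label{eq:G}
\|G_j\|+\ell\|DG_j\|\leq C\eta\varrho^{(d+1)/2+1/4},\qquad\text{whence}\quad\mu\|G_j\|+\|DG_j\|\leq C\varrho^{-1}.
\end{equation}

\subsection{The unitary}
Let $q=2d/\kappa$ and $\langle D\rangle=(1+D^2)^{1/2}$. Let $\fA$ be the Banach $*$-algebra of operators $Y$ for which the norm $\|\langle D\rangle Y\|_{\cL^q}+\|Y\langle D\rangle\|_{\cL^q}$ is finite.

\begin{prop}\label{prop:unitary}
For large $j_0$ we have $J=UA$, where $U$ is unitary, $A$ is invertible, and $AH_\Lambda=H_\Lambda$ for all $\Lambda$. The operators $J-1$, $U-1$ and $A-1$ tend to $0$ in $\fA$ as $j_0\to\infty$. Moreover $U=1$ on $H_{2^{j_0}}$, and $U$ commutes with $\gamma$ in the graded case.
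\end{prop}
\begin{proof}
The operator $(J-1)Q_j$ has rank at most $C2^{jd}$. By \eqref{eq:taylor} and \eqref{eq:G}, its norm in $\fA$ is at most $C2^{jd/q}2^{-j\kappa}=C2^{-j\kappa/2}$. So $J-1\to0$ in $\fA$.

Let $\nabla\!\!_+$ be the map that keeps the strictly upper triangular part of an operator and half of its block diagonal, with respect to the ordered eigenspaces of $|D|$. It is bounded on $\cL^q$ by the theorem of Macaev and Gohberg--Krein \cite{GK70}, and hence on $\fA$. For large $j_0$ the equation
\[
Y=\nabla\!\!_+(J^*J-1-Y^*Y)
\]
has a small solution in $\fA$, obtained by iteration from $0$. Adding the adjoint equation shows that $A=1+Y$ satisfies $A^*A=J^*J$. Since $A$ is upper triangular and invertible, $AH_\Lambda=H_\Lambda$. The operator $U=JA^{-1}$ is an invertible isometry.

The compression of $J^*J-1$ to $H_{2^{j_0}}$ vanishes, so every iterate vanishes on $H_{2^{j_0}}$. In the graded case $J$ commutes with $\gamma$, and so does every iterate.
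\end{proof}

We define $D'=UDU^*$. Then $D'-D=[U-1,D]U^*$, so statement (1) of Theorem \ref{thm:main} holds for large $j_0$. Statement (3) follows from Lemma \ref{lma:lip}.

\subsection{Interpolation on a class}
The eigenspaces in the range of $Q_j'=1_{(\mu,1.1\mu)}(|D|)$ carry no probes. We will use them to read off the probes. For a section $w_a$ on $B(x_a,1/\mu)$ write
\[
[w_a]=\max_{k\leq n+1}\mu^{-k}\sup|\nabla^kw_a|,
\]
where the integer $n=n(p,d)\geq p$ is fixed in the next proof.

\begin{lma}\label{lma:interp}
Let $j$ be large, and let a smooth section $w_a$ on $B(x_a,1/\mu)$ be given for each $a$ in one class. Then there is $r\in Q'_jH$ such that
\[
\cT_jr=\cT_jw_a\ \text{ on }B_a\text{ for all these }a,\qquad\|r\|^2\leq C\mu^{-d}\sum_a[w_a]^2.
\]
\end{lma}
\begin{proof}
It suffices to match the $p$-jets at all centres within $4\ell$ of each $x_a$. Measure such jets by $\max_{k\leq p}\ell^k|\nabla^k\cdot|$. In normal coordinates $y/\ell$ at $x_a$, these centres form a bounded and uniformly separated set. By Hermite interpolation there is $n\geq p$ such that any jets of size $\delta$ at them are those of a polynomial in $y/\ell$ of degree at most $n$, with coefficients $O(\delta)$. This polynomial $w'$ satisfies $[w']\leq C\varrho^n\delta$.

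Let $h=1/\mu$. Let $K$ be the kernel of $\theta(hD)$, where $\theta\geq0$ is even, nonzero and supported in $1<|s|<1.1$. The columns of $h^{d+|\alpha|}\partial_y^\alpha K(\cdot,x_a)$, for $|\alpha|\leq n$, lie in $Q'_jH$. By (A), the matrix of their $h$-rescaled $n$-jets at $x_a$ tends to
\[
(2\pi)^{-d}\int(i\xi)^{\alpha'}(-i\xi)^\alpha\,\theta(|\xi|)\,d\xi\otimes1 ,
\]
which is positive definite. So there is $r_a\in Q_j'H$ with the same $n$-jet as $w_a$ at $x_a$, and with
\[
h^k|\nabla^kr_a(y)|\leq C_{k,N}[w_a]\,(1+\mu\dist(y,x_a))^{-N}\quad\text{for all }k,N.
\]
Put $r'=\sum_ar_a$. Schur's test gives $\|r'\|^2\leq C\mu^{-d}\sum_a[w_a]^2$.

By Taylor's theorem, the jets of $w_a-r'$ at the centres near $x_a$ have size
\[
\delta_a\leq C\varrho^{-n-1}[w_a]+C_N\sum_{b\neq a}(\mu\dist(x_a,x_b))^{-N}[w_b].
\]
The centres of a class are $\varrho/\mu$-separated. For large $N$, Schur's test therefore gives $\sum\delta_a^2\leq C\varrho^{-2n-2}\sum[w_a]^2$. Hence the remaining jets are those of polynomials $w'_a$ with
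\[
\sum[w'_a]^2\leq C\varrho^{-2}\sum[w_a]^2\leq\tfrac14\sum[w_a]^2 .
\]
Repeat the procedure with $w_a'$ and sum the resulting geometric series.
\end{proof}

\section{Spectral truncations of the perturbed operator converge}

We now fix $j_0$, and with it $J$. Throughout this section $f\in C(M)$ is real and
\begin{equation}\label{eq:X}
X=P_\Lambda J^*fJP_\Lambda\quad\text{satisfies}\quad\|X\|+\|[D,X]\|\leq1 .
\end{equation}
No bound on $f$ itself is assumed. All constants, and the meaning of ``large $j$'', are independent of $f$ and $\Lambda$.

\subsection{An a priori bound}
Give $C^1(M)$ the norm $\|v\|_{(j)}=\ell^d\sum_c\|\chi_cv\|_*$ of generation $j$. Let $N_j$ be the corresponding norm of the functional $v\mapsto\int fv$ on $V_j$. It is finite. Extend this functional by Hahn--Banach to a real distribution $f_j$ of the same norm.

We have $\|v\|_{(j)}\leq C\|v\|_{C^1}$. By (A), the rows of the kernel of $\Phi_\lambda$ have bounded norm $\|\cdot\|_{(j)}$ when $2^j\leq\lambda\leq2^{j+2}$. Thus
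\begin{equation}\label{eq:fj}
\|f_j\|_{(C^1)^*}\leq CN_j,\qquad\|\Phi_\lambda f_j\|_\infty\leq CN_j\quad(2^j\leq\lambda\leq2^{j+2}).
\end{equation}
The definition of $V_j$, together with \eqref{eq:taylor} and (C), gives
\begin{equation}\label{eq:replace}
\|Q_i(J_0^*fJ_0-f_j)Q_{i'}\|\leq C2^{-9i}N_j\qquad(j_0\leq i,i'\leq j+1,\ |i-i'|\leq1).
\end{equation}

For a class $t$ of generation $j$, put
\[
Q_{j,t}=1_{W_t}(|D|)P_\Lambda,\qquad Y_t=Q_j'J_0^*fG_jQ_{j,t},\qquad y_j=\max_t\|Y_t\|.
\]
The following lemmas bound $y_j$ in terms of $N_j$, and then $N_j$ in terms of $y_j$.

\begin{lma}\label{lma:read}
Let $j$ be large, $\Lambda\geq1.4\mu$, and $i\in\{j-1,j\}$. Then
\[
\|\nabla\Phi_\mu f_i\|_\infty+\mu y_j\leq C(1+\mu^{-8}N_i).
\]
\end{lma}
\begin{proof}
Let $\theta$ be as in Lemma \ref{lma:gradient}. The range of $\theta(D/\mu)$ lies in $H_\Lambda\cap Q_jH$, and $J=J_0$ on it. By \eqref{eq:replace} and \eqref{eq:X},
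\[
\|[D,\theta(D/\mu)f_i\theta(D/\mu)]\|\leq C(1+\mu^{-8}N_i).
\]
Lemma \ref{lma:gradient} now gives the gradient bound.

Since $JQ'_j=J_0Q'_j$, we have
\[
Y_t=Q_j'XQ_{j,t}-Q_j'J_0^*fJ_0Q_{j,t}.
\]
The first term is $O(1/\mu)$ by Lemma \ref{lma:energy}. By \eqref{eq:replace} and (B), with $1.1+1.5<2.65$, the second term equals $Q'_j(\Phi_\mu f_i)Q_{j,t}+O(\mu^{-9}N_i)$. Another application of Lemma \ref{lma:energy} gives $\|Q'_j(\Phi_\mu f_i)Q_{j,t}\|\leq C\mu^{-1}\|\nabla\Phi_\mu f_i\|_\infty$.
\end{proof}

\begin{lma}\label{lma:probes}
Let $j$ be large. For every class $t$, and every $a$ with $\psi_a\in H_\Lambda$,
\begin{gather}
\|Q_jJ_0^*fG_jQ_{j,t}\|\leq Cy_j,\label{eq:p1}\\
\Big|\int f\,(s_a,z_a)\Big|\leq C\eta^{-1}\ell^d\varrho^{d/2}y_j,\label{eq:p2}\\
\|Q_{j,t}G_j^*fG_jQ_{j,t}\|\leq Cy_j.\label{eq:p3}
\end{gather}
\end{lma}
\begin{proof}
Every section in the range of $G_jQ_{j,t}$ is supported in the balls $B_a$ of class $t$. These balls are disjoint.

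Given $\psi\in Q_jH$, apply Lemma \ref{lma:interp} with $w_a=\psi$. The Sobolev inequality on the disjoint balls $B(x_a,2/\mu)$, together with (C), gives $\|r\|\leq C\|\psi\|$. For every $\psi'$ we have the exact identity
\[
\langle J_0\psi,fG_jQ_{j,t}\psi'\rangle=\langle r,Y_t\psi'\rangle .
\]
This proves \eqref{eq:p1}.

Next apply Lemma \ref{lma:interp} with $w_a=s_a^0$ and $w_b=0$ for the other members $b$ of the class of $a$. Then $\|r\|\leq C\mu^{-d/2}$ and
\[
\langle r,Y_t\psi_a\rangle=\eta\ell^{-d/2}\int f\,(s_a,z_a).
\]
Since $\mu^{-1}=\ell\varrho$, this proves \eqref{eq:p2}.

By disjointness of the supports,
\[
Q_{j,t}G_j^*fG_jQ_{j,t}=\eta^2\ell^{-d}\sum_{a\in t,\ \psi_a\in H_\Lambda}\Big(\int f|z_a|^2\Big)|\psi_a\rangle\langle\psi_a| .
\]
By \eqref{eq:probe} and \eqref{eq:p2}, its norm is at most $C\eta\varrho^{d+1}\varrho^{d/2}y_j\leq Cy_j$.
\end{proof}

\begin{prop}\label{prop:apriori}
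Let $j$ be large.
\begin{enumerate}
\item If $\Lambda\geq2\mu$, then $N_j\leq C\mu^{\beta/2}$ and $\|\nabla\Phi_\mu f_j\|_\infty\leq C$.
\item If $\Lambda\geq1.4\mu$, then $y_j\leq C/\mu$.
\end{enumerate}
\end{prop}
\begin{proof}
If $\Lambda\geq2\mu$, all the vectors $\psi_a$ of generation $j$ lie in $H_\Lambda$. As $f$ is real, \eqref{eq:probe} and \eqref{eq:p2} bound every $|\int fv_a|$. Expand $\chi_cv$ in the Auerbach basis and use Lemma \ref{lma:read} with $i=j$. This gives
\[
N_j\leq C\varrho^{1/2}\eta^{-1}\varrho^{d/2}y_j\leq C\varrho^{2d+4}(1+\mu^{-8}N_j).
\]
Here $\varrho^{2d+4}=\mu^{\beta/2}$, so the last term can be absorbed for large $j$. This bounds $N_j$, and Lemma \ref{lma:read} then bounds the gradient.

For (2), apply (1) in generation $j-1$, and then Lemma \ref{lma:read} with $i=j-1$.
\end{proof}

Part (2) holds even when the cutoff falls among the intervals $W_t$, so that only some probes of generation $j$ are present. This is why we obtain convergence along all cutoffs.

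\subsection{Approximation by Lipschitz functions}

\begin{prop}\label{prop:approx}
There are $C<\infty$ and $\delta_\Lambda\to0$ such that, for large $\Lambda$, every $X$ as in \eqref{eq:X} admits a real smooth function $u$ with
\[
\|u\|_{C^1}\leq C,\qquad\|X-P_\Lambda J^*uJP_\Lambda\|\leq\delta_\Lambda .
\]
\end{prop}
\begin{proof}
Choose $\mu=2^j$ with $2\mu\leq\Lambda<4\mu$, and put
\[
u=\Phi_\mu f_j,\qquad Z=X-P_\Lambda J^*uJP_\Lambda .
\]
By Proposition \ref{prop:apriori}, $N_j\leq C\Lambda^{\beta/2}$ and $\|\nabla u\|_\infty\leq C$. For $v\in V_j$ we have $\int(f-u)v=f_j((1-\Phi_\mu)v)$. By \eqref{eq:fj} and Sobolev embedding, for every $k$,
\begin{equation}\label{eq:smooth}
\Big|\int(f-u)v\Big|\leq C_k\Lambda^{1-k}\|v\|_{C^{k+d+1}}\qquad(v\in V_j).
\end{equation}
Fix $\omega\geq1$, and then a large number $L\geq4\omega$. All limits below are for $\Lambda\to\infty$ and are uniform in $f$.

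\emph{Low energies.} The space $JH_L$ is a fixed finite-dimensional space of smooth sections. The real and imaginary parts of its products lie in $V_j$ once $j\geq L$. So \eqref{eq:smooth} gives
\begin{equation}\label{eq:low}
\|P_LZP_L\|\to0 .
\end{equation}
Testing on one fixed unit eigensection $\psi$ shows that $|\int u|J\psi|^2|\leq1+o(1)$. With the gradient bound this gives $\|u\|_{C^1}\leq C$. Since $J-1\in\fA$, it follows that $\|[D,Z]\|\leq C$.

\emph{Removing the probes.} Let $I$ be an interval of length $2\omega$ that is not contained in $[-L,L]$. Then $I$ is disjoint from $[-L/2,L/2]$. If $L$ is large, the set $\{|s|:s\in I\}$ meets at most one of the intervals $W_t$, among all generations.

If it meets none, then $JP(I)=J_0P(I)$. Suppose it meets $W_t$ in generation $i$, at a point of $[0,\Lambda]$. Then $P(I)\leq Q_i$ and $(J-J_0)P(I)=G_iQ_{i,t}P(I)$. By \eqref{eq:p1}, \eqref{eq:p3} and Proposition \ref{prop:apriori}(2),
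\[
\|P(I)(J^*fJ-J_0^*fJ_0)P(I)\|\leq C2^{-i}\leq C/L .
\]
By \eqref{eq:G}, the same bound holds with the bounded function $u$ in place of $f$. In all cases, therefore,
\begin{equation}\label{eq:ZI}
\|P(I)ZP(I)\|\leq C/L+\|Z_I\|,\qquad Z_I=P(I)J_0^*(f-u)J_0P(I).
\end{equation}
We show that $Z_I\to0$, uniformly in $I$.

\emph{Intermediate energies.} Suppose that $I$ meets $[-\Lambda^{1/2},\Lambda^{1/2}]$. For unit vectors $\psi,\psi'\in P(I)H$, the function $v=(J_0\psi,J_0\psi')$ lies in the complexification of $V_j$. By \eqref{eq:taylor}, $\|v\|_{C^k}\leq C_k\Lambda^{d/2+3k/4}$. Now \eqref{eq:smooth}, with $k$ large, gives $Z_I\to0$.

\emph{High energies.} Suppose that $I$ does not meet $[-\Lambda^{1/2},\Lambda^{1/2}]$. Put
\[
F=\Phi_\Lambda f_j-u=(\Phi_\Lambda-\Phi_\mu)f_j .
\]
This function lies in the spectral subspace $\sqrt\Delta\geq\Lambda/2$, and $\|F\|_\infty\leq C\Lambda^{\beta/2}$ by \eqref{eq:fj}. From \eqref{eq:replace}, \eqref{eq:taylor} and (B) we get
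\[
Z_I=P(I)FP(I)+O(\Lambda^{-4}).
\]
Because $J\Pi=J_0\Pi$, the same three facts give
\[
\Pi_\Lambda F\Pi_\Lambda=\Pi_\Lambda(X-u)\Pi_\Lambda+O(\Lambda^{-4}).
\]
The projection $\Pi_\Lambda$ commutes with $D^2$, and $\|[D^2,\cdot]\|\leq2\Lambda\|[D,\cdot]\|$ for operators on $H_\Lambda$. Hence $\|[D^2,\Pi_\Lambda F\Pi_\Lambda]\|\leq C\Lambda$. Since $P(I)\leq P_\Lambda^+$ or $P(I)\leq P_\Lambda^-$, Lemma \ref{lma:edge} yields $\|Z_I\|\leq C\Lambda^{-\beta/2}$.

\emph{Conclusion.} Lemma \ref{lma:energy}, with \eqref{eq:low} and \eqref{eq:ZI}, gives
\[
\limsup_{\Lambda\to\infty}\ \sup_f\|Z\|\leq C/\omega+C/L .
\]
The constant is independent of $\omega$ and $L$, and both can be taken arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Only (2) remains to be proved. Let $A$ be as in Proposition \ref{prop:unitary}, and let $A_\Lambda$ be its restriction to $H_\Lambda$. The operators $A_\Lambda$, $A_\Lambda^{-1}$ and $[D,A_\Lambda]$ are bounded uniformly in $\Lambda$. Since $P'_\Lambda=UP_\Lambda U^*$, every function $f$ satisfies
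\[
P_\Lambda J^*fJP_\Lambda=A_\Lambda^*\,U^*R_\Lambda(f)U\,A_\Lambda .
\]
A self-adjoint $T\in E_\Lambda$ equals $R_\Lambda(f)$ for some real $f$. If $\|T\|+\|T\|_1\leq1$, then \eqref{eq:X} holds after dividing $f$ by a fixed constant. Proposition \ref{prop:approx} and the displayed identity give the hypothesis of Proposition \ref{prop:criterion}.
\end{proof}

\section{Smoothing perturbations do not suffice for Berger spheres}

We recall the Dirac operator of a Berger sphere from \cite{Hit74,Bar92}. Trivialize the spinor bundle by left translations on $SU(2)$, and decompose $H$ by Peter--Weyl into levels of spin $l$, with $n=2l+1$. For a suitable orientation, $D$ acts at this level, with multiplicity $n$, as
\[
2(L_1\otimes\sigma_1+L_2\otimes\sigma_2+\tau^{-1}L_3\otimes\sigma_3)+\tau^{-1}+\tau/2 .
\]
Here $L_k$ are the spin-$l$ matrices and $\sigma_k$ the Pauli matrices. On the span of $|m-\frac12\rangle\otimes{\uparrow}$ and $|m+\frac12\rangle\otimes{\downarrow}$, for $|m|<n/2$, this is
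\[
\frac\tau2+\begin{pmatrix}2m/\tau&\sqrt{n^2-4m^2}\\ \sqrt{n^2-4m^2}&-2m/\tau\end{pmatrix}.
\]
Its eigenvalues are $\tau/2\pm r_m$, where $r_m=(n^2+4m^2(\tau^{-2}-1))^{1/2}$. The two remaining eigenvalues equal $\tau/2+n/\tau$.

\begin{proof}[Proof of Theorem \ref{thm:berger}]
Let $l$ be a large integer. The interval $(r_{1/2}-\tau/2,\ r_{3/2}-\tau/2)$ has length comparable to $1/n$, and it contains $O(n^3)$ eigenvalues of $|D|$. Choose $\Lambda$ in it at distance at least $cn^{-4}$ from the spectrum of $|D|$.

Then $H_\Lambda$ contains nothing from levels above $l$. From level $l$ it contains only the space $\mathcal F$ of the negative branch with $m=\pm\frac12$. On $\mathcal F$ the operator $D$ is the scalar $\tau/2-r_{1/2}$.

Write $t^l_{kk'}$ for the matrix coefficients of spin $l$, and let $f=t^{2l}_{00}$. This is a real function with $|f|\leq1$. A product of coefficients of spins $l_1$ and $l_2$ contains only spins at most $l_1+l_2$. Hence $T=P_\Lambda fP_\Lambda$ is supported on $\mathcal F$, and it commutes with $D$.

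We bound $T$ from below. Normalize the volume to $1$. The space $\mathcal F$ contains the unit vector $\psi=\sqrt n\,(a_0t^l_{00},a_1t^l_{01})$, where
\[
|a_0|^2=\tfrac12(1-s),\qquad|a_1|^2=\tfrac12(1+s),\qquad s=(\tau r_{1/2})^{-1}.
\]
By the Clebsch--Gordan formula, the spin-$2l$ component of $|t^l_{0k}|^2$ is $(-1)^k\binom{2l}{l}\binom{2l}{l+k}\binom{4l}{2l}^{-1}f$. Since $\int f^2=1/(2n-1)$, we find
\[
\langle\psi,f\psi\rangle=\frac{n}{2n-1}\,\frac{\binom{2l}{l}^2}{\binom{4l}{2l}}\,\frac{1-ns}{n+1}.
\]
As $ns\to1/\tau\neq1$, Stirling's formula gives $\|T\|\geq cn^{-3/2}$. The operator $T$ also has a nonzero kernel in $H_\Lambda$. So for $B=0$ the diameter is already infinite at this cutoff.

Now let $B$ be smoothing, and put $B_1=P_{\Lambda/2}BP_{\Lambda/2}$. Then $\|B-B_1\|=O(n^{-\infty})$. For large $n$, the operator $D+B_1$ commutes with $T$, has $P_\Lambda$ as its spectral projection for $[-\Lambda,\Lambda]$, and has no spectrum within $cn^{-4}$ of $\pm\Lambda$. The resolvent formula gives $\|P'_\Lambda-P_\Lambda\|=O(n^{-\infty})$ for $D'=D+B$. Therefore $T'=P'_\Lambda fP'_\Lambda$ satisfies
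\[
\|T'-P'_\Lambda TP'_\Lambda\|=O(n^{-\infty}),\qquad\|[D',T']\|=O(n^{-\infty}).
\]
On the other hand, the largest and smallest eigenvalues of $T'$ on $P'_\Lambda H$ differ by at least $c'n^{-3/2}$. The distance between the two corresponding vector states tends to infinity with $n$.
\end{proof}

\end{document}
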